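\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{\bf A spatial Kingman model: ergodicity and condensation for the stepping stone model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stepping stone model with haploid selection and parent-independent mutation on a general type space. With infinitely many colonies, ergodic theorems were available for finitely many types, or for mutation that is strong compared with selection. We prove that the model is ergodic, for every geography and every intensity of genetic drift, as soon as Kingman's deterministic house-of-cards model with the same parameters does not condense. This condition is optimal. When it fails, every infinite countable Abelian group carries migration kernels for which a condensate survives genetic drift. Two fittest types then give two stationary laws, even if the mutation law has full support.
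\end{abstract}

\medskip
The stepping stone model describes a population divided into colonies, whose composition changes by migration, genetic drift, selection and mutation. A first question about it is whether it forgets its initial state. Suppose that the type of a mutant is drawn from a fixed law. A single colony is then ergodic however strong selection is \cite{EK}. With infinitely many colonies, the two-allele model was analysed by Shiga and Uchiyama \cite{SU}. For a general type space the model is a system of interacting Fleming--Viot processes \cite{Handa,DG99}, for which Dawson and Greven \cite{DG99} proved an ergodic theorem when the parent-independent mutation rate is large compared with selection. They later obtained ergodic theorems without this restriction for finitely many types \cite{DG14}. These works leave open whether the restriction can be removed for a continuum of types, and we know of neither a proof nor a counterexample.

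Without space and drift, the model reduces to the house-of-cards model of Kingman \cite{Kingman}; see \cite{BB,CG} for continuous time. That model has a phase transition. If a certain explicit integral is smaller than $1$, a positive fraction of the population accumulates at the maximal fitness, which is called condensation. Drift destroys this effect in a finite population, so it is not clear what remains of it in an infinite network of finite colonies.

Our method comes from the work of Coron and H\'enard \cite{CH} on Kingman's model in a periodic environment, which builds on a partial order found by Yuan \cite{Yuan}; a related coupling appears in \cite{DMM}. Their proof of convergence has three steps. The solution started from the fittest type is monotone for the order. A renewal expansion shows that the mean fitness cannot go below a floor value, and that this value is attained under condensation. Any other solution is then squeezed between the monotone one and that of a truncated model.

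Here we carry these three steps over to the stochastic spatial model, and answer the question above. The restriction on selection cannot be removed, and the optimal condition that ensures ergodicity for all geographies is Kingman's. The order holds path by path. Combined with a depth-first reading of the genealogy, it shows that space and drift can only reduce the condensate. The converse is harder, because mutants of almost maximal fitness compete with the condensate on all time scales, and the mean fitness no longer governs the dynamics. We replace the mean fitness by the expected length of the depth-first reading. It obeys an analogue of the floor inequality, which we apply at each scale of a long-range migration kernel.

\section{Model and main results}

\subsection{Kingman's model in continuous time}

Let $I$ be a compact metric space of types, and $\chi:I\to[0,1]$ a continuous fitness function with maximum $1$. Let $s>0$ be the selection intensity, $\theta>0$ the mutation rate, and $q\in\mathcal P(I)$ the law of a mutant. We call $\ell=s(1-\chi)$ the \emph{load} and put $I_z=\{x\in I:\ell(x)\leq z\}$, so that $I_0$ is the set of fittest types. Writing $p(f)=\int f\,dp$, Kingman's model is the equation
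\begin{equation}\label{eq:kingman}
\partial_tp_t=(p_t(\ell)-\ell)\,p_t+\theta(q-p_t).
\end{equation}
Its behaviour depends on the position with respect to $1$ of
\[
K=\theta\int\frac{dq}{\ell}=\frac\theta s\int\frac{q(dx)}{1-\chi(x)}\in(0,\infty].
\]
To see this, add to $I$ an isolated type $\star$ with $\ell(\star)=0$, which mutation never produces. The solution of \eqref{eq:kingman} started from $\delta_\star$ is
\[
p_t=\frac1{W(t)}\Big(\delta_\star+\theta\int_0^tW(t-r)\,e^{-r\ell}q\,dr\Big),
\]
where
\begin{equation}\label{eq:W}
W(t)=1+\theta\int_0^tW(t-r)\phi(r)\,dr,\qquad \phi(r)=\int e^{-r\ell}\,dq .
\end{equation}
The mass $1/W(t)$ of the type $\star$ decreases to $(1-K)^+$, so condensation occurs exactly when $K<1$. If $K>1$, then $W(t)\geq e^{\lambda t}$, where $\lambda>0$ solves $\theta\int dq/(\lambda+\ell)=1$. These facts are checked in Lemma \ref{lem:W}.

\subsection{The model with a spatial structure}

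A \emph{geography} consists of a countable set $V$ of sites, rates $a(v,w)\geq0$ with $\sup_v\sum_wa(v,w)<\infty$, and a Markov kernel $b$ on $V$ with $b(v,v)=0$. Each site $v$ hosts one individual, of type $\eta_t(v)$. This individual
\begin{itemize}
\item is replaced by a copy of the individual at $w$ at rate $a(v,w)+\ell(\eta_t(v))\,b(v,w)$;
\item mutates at rate $\theta$ to a type drawn from $q$.
\end{itemize}

The \emph{stepping stone model} is the following special case. Let $G$ be a countable Abelian group and $\kappa\in\mathcal P(G)$ a migration kernel. Let $m>0$ be the migration rate, $\gamma\geq0$ the resampling rate, and $N\geq2$ the size of a colony. Take $V=G\times\{1,\dots,N\}$ and, for $v=(g,i)$ and $w=(h,j)$,
\begin{equation}\label{eq:ss}
a(v,w)=\frac\gamma2\mathbf 1_{\{g=h,\,i\neq j\}}+\frac mN\kappa(h-g),\qquad b(v,w)=\frac{\mathbf 1_{\{g=h,\,i\neq j\}}}{N-1}.
\end{equation}
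The limit $N=\infty$ is the system of interacting Fleming--Viot processes with haploid selection and parent-independent mutation. All the statements of this subsection include that case, with individuals replaced by independent samples from the colonies; see the Appendix.

The model is \emph{ergodic} if it has a stationary law to which it converges weakly from every initial state. Let $\eta^\star$ be the process started with the type $\star$ at all sites, and put
\[
\alpha_t(v)=\Prob(\eta^\star_t(v)=\star).
\]
The first statement is the pathwise form of Yuan's order.

\begin{proposition}\label{prop:order}
The processes with all initial states can be coupled so that $\eta^\star_t(v)\in\{\eta_t(v),\star\}$ for all $t$ and $v$. The function $t\mapsto\alpha_t(v)$ is non-increasing; call its limit $\alpha(v)$. For $x\in I_0$, the process started from the constant state $x$ converges in law to a stationary law $\Pi_x$. Moreover:
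\begin{itemize}
\item[$(i)$] If $\alpha(v)=0$ for all $v$, the model is ergodic.
\item[$(ii)$] If $q(I_0)=0$, then under $\Pi_x$ the type at $v$ equals $x$ with probability $\alpha(v)$, and lies in $I_0\setminus\{x\}$ with probability $0$. In that case the laws $\Pi_x$ are distinct as soon as some $\alpha(v)$ is positive.
\end{itemize}
\end{proposition}

Thus $\alpha(v)$ is the mass of the condensate. In the stepping stone model it does not depend on $v$, and we write $\alpha$. Our first main result says that it is never larger than in Kingman's model.

\begin{theorem}\label{thm:upper}
For every geography, $\alpha_t(v)\leq1/W(t)$ for all $t$ and $v$, and hence $\alpha(v)\leq(1-K)^+$. If $K\geq1$, the model is ergodic. In that case, from any initial state, the joint law of the types of $n$ individuals at time $t$ is within total variation distance $n/W(t)$ of its stationary value.
\end{theorem}

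The converse concerns migration that acts on all scales.

\begin{definition}
Let $(\delta_k)_{k\geq1}$ be positive numbers. A kernel $\kappa$ is $(\delta_k)$-\emph{spread} if $\kappa=\sum_{k\geq1}2^{-k}\kappa_k$, with $\kappa_k\in\mathcal P(G)$ and $\|\kappa_k\|_\infty:=\max_g\kappa_k(g)\leq\delta_k$.
\end{definition}

For any $(\delta_k)$, every infinite $G$ carries symmetric irreducible kernels of this kind: take $\kappa_k$ uniform on large symmetric finite sets that exhaust $G$.

\begin{theorem}\label{thm:lower}
Assume $\int dq/\ell<\infty$, and fix $m,\bar\gamma,\varepsilon>0$. There are positive numbers $C$, $\delta$ and $(\delta_k)$, independent of $\theta$, such that the following holds for the stepping stone model with any $(\delta_k)$-spread kernel, any $2\leq N\leq\infty$, any $\gamma\leq\bar\gamma$, and any $\theta$ for which $K<1$:
\begin{itemize}
\item[$(i)$] $\alpha\geq1-CK-\varepsilon$;
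\item[$(ii)$] if $\gamma+1/N<\delta$, then $\alpha\geq1-K-\varepsilon$.
\end{itemize}
If $\int\ell^{-1-\beta}dq<\infty$ for some $\beta>0$, one may take $\delta_k=M^{-k}$ with $M$ large enough.
\end{theorem}

By $(i)$, condensation occurs at small mutation rates whatever the intensity of drift. The last assertion covers two usual geographies. One is the hierarchical group $\bigoplus_{k\geq1}\Z/M\Z$, with $\kappa_k$ uniform on the ball of radius $k$. The other is $\Z^d$ with $\kappa_k$ uniform on the box of radius $M^k$, for which $\kappa(g)$ decays like a power of $|g|$. Theorem \ref{thm:upper}, Theorem \ref{thm:lower}$(ii)$ and Proposition \ref{prop:order}$(ii)$ give the announced answer.

\begin{corollary}
Let $G$ be infinite and $m>0$, and suppose that there are at least two fittest types. The interacting Fleming--Viot processes on $G$ are ergodic for every $\gamma>0$ and every symmetric irreducible kernel $\kappa$ if and only if $K\geq1$.
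\end{corollary}

For sufficiently spread kernels the condensate also builds up from any initial state, as in Kingman's theorem.

\begin{theorem}\label{thm:conv}
Assume that $K<1$ and that $q(I_z)>0$ for all $z>0$. Fix $m,\bar\gamma>0$. There is a sequence $(\delta_k)$ such that the following holds for any $(\delta_k)$-spread kernel, any $2\leq N\leq\infty$ and any $\gamma\leq\bar\gamma$. From every initial state, the joint law of the fitnesses of finitely many individuals converges weakly to its value under $\Pi_x$, which does not depend on $x\in I_0$. The model is ergodic if and only if $\alpha=0$ or $I_0$ is a single point.
\end{theorem}

Theorems \ref{thm:lower} and \ref{thm:conv} apply together if one takes the minimum of the two sequences. We do not locate the transition for a given kernel. In particular, we do not prove condensation for kernels of finite range; this is the object of Conjecture \ref{conj}.

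\subsection{Comparison with the known criteria}

Ancestral lines branch at rate $s$ and are resolved by mutation at rate $\theta$. The classical duality argument therefore gives ergodicity when $\theta\geq s$. Since $K\geq\theta/s$, Theorem \ref{thm:upper} contains this criterion. For finitely many types and $q$ of full support, $K=\infty$ and there is no restriction on $s$. The same is now true for many continuous laws, for instance $I=[0,1]$, $\chi(x)=x$ and $q$ uniform.

It is not surprising that ergodicity can fail when the support of $q$ avoids $I_0$: with two types, the fitter one then behaves much like a contact process. Theorem \ref{thm:lower} needs no such gap. For example, let $q$ be uniform on a torus $I$, and let $\chi$ be smooth with exactly two global maxima, both non-degenerate. If $\dim I\leq2$, then $K=\infty$ and the model is always ergodic. If $\dim I\geq3$, Theorem \ref{thm:lower} applies with $\beta=1/4$, and gives several stationary laws for small $\theta$. This role of the number of traits is familiar in deterministic models \cite{WP}.

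The rest of the paper is organized as follows. Section \ref{sec:proofs} first proves Proposition \ref{prop:order} and Theorem \ref{thm:upper}. It then introduces models with a reservoir of immigrants, for which a floor inequality gives a rate of convergence that is uniform in the geography (Proposition \ref{prop:rate}). Removing the reservoir scale by scale proves Theorem \ref{thm:lower}, and a truncation proves Theorem \ref{thm:conv}. Section \ref{sec:add} treats other mutation and selection mechanisms and states a conjecture. The Appendix deals with the function $W$ and with the case $N=\infty$.

\section{Proofs}\label{sec:proofs}

Throughout this section $N$ is finite.

\subsection{Graphical construction and monotonicity}

Attach to each site $v$ three independent marked Poisson processes on the time axis $\mathbb R$:
\begin{itemize}
\item \emph{copy events} $w$, at rate $a(v,w)$, at which $v$ takes the type of $w$;
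\item \emph{mutations} $x$, at rate $\theta q(dx)$, at which $v$ takes the type $x$;
\item \emph{tests} $(w,u)$, at rate $b(v,w)\,du$ for $u\in(0,s)$. The type $x$ at $v$ \emph{fails} the test if $u<\ell(x)$, and $v$ then takes the type of $w$.
\end{itemize}
We observe the site $v$ at time $0$, and refer to the time $-r$ as \emph{depth} $r$. The \emph{ancestral graph} of $v$ is traced towards increasing depths, as in \cite{KN}. Its lines follow the copy events, branch at the tests, and merge when they occupy the same site. The number of lines is dominated by a Yule process of rate $s$. Down to depth $t$, the graph thus contains finitely many events and has mean total length at most $te^{st}$. Given the state at depth $t$, which we call the \emph{horizon}, the graph determines the type of $v$. This defines the process. Let $\xi^t(v)$ be the type of $v$ when all sites carry $\star$ at depth $t$.

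\begin{proof}[Proof of Proposition \ref{prop:order}]
Write $\eta\preceq\eta'$ if $\eta'(v)\in\{\eta(v),\star\}$ for all $v$. Copy events and mutations preserve this relation. Consider a test at $v$. If $\eta'(v)=\star$, it remains so. Otherwise $\eta'(v)=\eta(v)$, and $v$ copies $w$ in both configurations or in neither. So the relation is preserved, which gives the coupling. In particular,
\begin{equation}\label{eq:mono}
\xi^t(v)\in\{\xi^{t'}(v),\star\}\qquad\text{for }t\leq t'.
\end{equation}
Hence $\alpha_t(v)$ is non-increasing, and $\xi^t(v)$ is eventually equal to some $\xi(v)$, which is $\star$ with probability $\alpha(v)$.

This is coupling from the past \cite{PW}. The same limit can be taken at any observation time. Since ancestral graphs are finite, the resulting stationary process follows the graphical rules, so the law of $\xi$ is stationary. A type $x\in I_0$ behaves exactly like $\star$, and we obtain $\Pi_x$ by replacing $\star$ with $x$ in $\xi$. All other types in $\xi$ come from mutations, which gives $(ii)$. Finally, any process started at depth $t$ has type $\xi(v)$ at $v$ unless $\xi^t(v)=\star$, which gives $(i)$.
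\end{proof}

\subsection{A depth-first exploration and proof of Theorem \ref{thm:upper}}

We compute $\xi^t(v)$ by reading only part of the ancestral graph. Pruning this graph is a classical idea for two types \cite{SU,LKBW}, and lazy recursive evaluation is used in perfect sampling \cite{AJ}. Here we read the tests only once the type that undergoes them is known.

The exploration maintains a set of \emph{settled} space-time points, whose types are known, and a \emph{stem}. The stem is a path in $V$ indexed by the depths $0\leq r\leq D$. It starts at $v$, and its other end is the \emph{tip}. Initially $D=0$ and nothing is settled. Two moves alternate.

\smallskip
\emph{Descent.} The depth $D$ increases at unit speed. We read the copy events and mutations at the site of the tip, but not the tests. At a copy event $w$, the tip jumps to $w$. If $D$ reaches $t$, the exploration ends with a \emph{success}. If the tip first finds a mutation or meets a settled point, an ascent begins with the type $x$ of that mutation or point.

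\smallskip
\emph{Ascent.} We carry $x$ up the stem and read the tests that have not been read yet, until the first test $(w,u)$ that $x$ fails. The part of the stem below this test is removed, and is settled with type $x$. The tip is placed at $w$, at the depth of the test, and a new descent begins. If $x$ fails no test, the exploration ends with \emph{output} $x$.

\smallskip
We use the cumulated length $\tau$ of the descents as the clock of the exploration.

\begin{lemma}\label{lem:explo}
\begin{itemize}
\item[$(i)$] The exploration ends after finitely many moves. In case of success $\xi^t(v)=\star$, and otherwise $\xi^t(v)$ is the output.
\item[$(ii)$] Given all that has been read, a descent finds mutations at rate $\theta q(dx)$ and copy events at the rates $a$. An ascent of type $x$ from depth $D$ stops at depth $D-\zeta$, where $\zeta$ is exponential with rate $\ell(x)$; it ends the exploration if $\zeta>D$.
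\end{itemize}
\end{lemma}

\begin{proof}
The exploration stays in the ancestral graph, and each ascent but the last uses up a test, so it ends. By induction on the moves, the settled points have the stated types, and the stem changes site only at copy events and at tests known to be failed. It follows all its copy events and has no mutation above the tip. The type at the tip is therefore transmitted up the stem until it fails an unread test. As $\star$ fails no test, $(i)$ follows.

Everything that has been read lies on the stem or in the settled set. During a descent the tip is deeper than the rest of the stem and is not settled, so it scans an unread region. Tests are read only during ascents, on pieces that are then removed from the stem. Each move thus reads a new part of the Poisson processes, chosen in terms of what was read before, and $(ii)$ follows from their independence property. For the ascent, note that tests with $u<\ell(x)$ occur at rate $\ell(x)$ along any path, because $\sum_wb(\cdot,w)=1$.
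\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $W=0$ on $[-\infty,0)$. Freeze $D_\tau$ when the exploration ends, at the value $t$ after a success and at the negative value $D-\zeta$ otherwise. By Lemma \ref{lem:explo}, $D_\tau$ increases at unit speed, and mutations make it jump down at rate $\theta$ by an independent amount $\zeta$ with $\Prob(\zeta>r)=\phi(r)$. By Lemma \ref{lem:W},
\begin{equation}\label{eq:harm}
W'(r)+\theta\big(\E[W(r-\zeta)]-W(r)\big)=0,\qquad r\geq0.
\end{equation}
These two effects therefore give $W(D_\tau)$ no drift. All other jumps come from meetings with settled points and are downward. Since $W$ is non-decreasing, $W(D_\tau)$ is a bounded supermartingale, and $W(t)\alpha_t(v)\leq W(0)=1$. The remaining claims follow from Proposition \ref{prop:order}, the last sentence of its proof and a union bound.
\end{proof}

In the absence of meetings, $D_\tau$ is a L\'evy process with scale function $W$, much as for the contour of a splitting tree \cite{Lambert}.

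\subsection{Models with a reservoir and the floor inequality}\label{sec:reservoir}

In the rest of Section \ref{sec:proofs} we assume $K<1$, so that $\theta<s$ and $q(I_0)=0$. The letter $C$ denotes constants that depend only on $s$, $m$ and $\bar\gamma$. We put
\[
\omega(z)=\int_{I_z}\frac{dq}\ell,\qquad\psi(z)=(\omega(z)+z)^{1/3}.
\]
Both functions are non-decreasing and tend to $0$ as $z\downarrow0$.

Let $\mu$ be a measure on $G$ and $c\geq0$, with $\mu(G)+c=m$. The \emph{model $(\mu,c)$} is defined by \eqref{eq:ss} with $\mu$ in place of $m\kappa$, and with additional \emph{immigration events} at rate $c$ at each site. Each immigration event has its own independent copy of the whole construction, which we call a \emph{world}. The immigrant takes the type present at that time at a fixed site of that world. The model $(m\kappa,0)$ is the stepping stone model, and $(0,m)$ is the island model.

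An immigration is just a copy event towards a new world. Ancestral graphs are thus still finite, with mean length at most $te^{st}$, and the two previous subsections apply. Let $\pi_t$ be the law of $\xi^t(v)$ when all worlds start from $\star$ at depth $t$. By symmetry it does not depend on $v$. By \eqref{eq:mono}, $\pi_t$ increases on $I$, the mass $\alpha_t=\pi_t(\{\star\})$ decreases to a limit $\alpha_\infty$, and $\pi_t$ converges in total variation to some $\pi_\infty$. Also $\alpha_t\geq e^{-\theta t}>0$, since the first descent may find no mutation.

Assume now that $c>0$. The \emph{local exploration} stays in the first world, and treats an immigration like a mutation by reading the type of the immigrant at once. An immigrant of type $\star$ ends it with a success. We call mutations and immigrations \emph{sources}. Lemma \ref{lem:explo} holds for the local exploration, with sources found at depth $r$ at rate $\theta q+c\pi_{t-r}$.

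Let $L_t$ be the total length of its descents and $R_t=\E[L_t]$. By \eqref{eq:mono} applied to the immigrants, the local exploration with horizon $t$ is an initial piece of that with any horizon $t'\geq t$. Hence $L_t\leq L_{t'}$.

The next lemma is the counterpart of the floor value of the mean fitness in \cite{CH}: the quantity $cR_t$ cannot exceed $1$, and it tends to $1$ under condensation.

\begin{lemma}\label{lem:floor}
We have $cR_t\leq1$ for all $t$. For $T\geq1$,
\[
1-cR_T\leq\frac C{c\,\alpha_T^2\sqrt T}.
\]
\end{lemma}

\begin{proof}
The local exploration finds at most one immigrant of type $\star$, and then succeeds. Therefore
\[
\alpha_t\geq\E\int_0^{L_t}c\,\alpha_{t-D_\tau}\,d\tau\geq c\,\alpha_tR_t,
\]
which is the first claim. As such immigrants are found at rate at least $c\alpha_t$, we also have
\begin{equation}\label{eq:tail}
\Prob(L_t\geq r)\leq e^{-c\alpha_tr}.
\end{equation}
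Let $n\leq t$. A success with $L_t<n$ is due to an immigrant at depth less than $n$, so
\[
\alpha_t\leq e^{-c\alpha_tn}+c\,\alpha_{t-n}R_t .
\]
Take $n=\lfloor\sqrt T\rfloor$. There is $t\in\{n,2n,\dots,n^2\}$ with $\alpha_{t-n}-\alpha_t\leq1/n$. For this $t$,
\[
1-cR_T\leq1-cR_t\leq\frac{\alpha_{t-n}-\alpha_t+e^{-c\alpha_tn}}{\alpha_{t-n}}\leq\frac1{\alpha_T}\Big(\frac1n+\frac1{c\alpha_Tn}\Big).
\]
We conclude using $c\alpha_T\leq m$ and $n\geq\sqrt T/2$.
\end{proof}

We draw consequences from this lemma by looking at one particular shape of the ancestral graph. Let $\sigma$ be the line that starts from $v$ and follows only the copy events of the first world, down to depth $1$. Let $H$ be the event that:
\begin{itemize}
\item $\sigma$ carries exactly one test $(w,u)$, and its depth is at most $1/3$;
\item the line $\sigma'$ that starts from $w$ at this depth, and follows the copy events of the first world down to depth $1$, does not meet $\sigma$ and carries no test;
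\item neither line carries a mutation, and each carries exactly one immigration, whose depth is in $[2/3,1]$.
\end{itemize}
Two lines at distinct sites meet at rate at most $\gamma+2m/N\leq\bar\gamma+m$. Hence
\begin{equation}\label{eq:H}
\Prob(H)\geq\frac{sc^2}{27}\,e^{-4s-3m-\bar\gamma}.
\end{equation}
Let $t\geq1$, and let $X$ be the type of the immigrant on $\sigma$. Given $H$ and the depth $r$ of this immigrant, $X$ has law $\pi_{t-r}$, and $u$ is independent and uniform on $(0,s)$. On $H$, the local exploration first finds $X$. If $u<\ell(X)$, it then descends along $\sigma'$ for a length at least $1/3$, and $v$ receives the type of the second immigrant.

\begin{lemma}\label{lem:two}
\begin{itemize}
\item[$(i)$] On $I$, we have $\pi_\infty(dx)\leq Cc^{-3}\,\theta q(dx)/\ell(x)$.
\item[$(ii)$] For $t\geq1$, we have $\pi_\infty(\ell)-\pi_t(\ell)\leq Cc^{-3}(1-cR_t)$.
\end{itemize}
\end{lemma}

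\begin{proof}
$(i)$ Let $B\subset I$ be measurable, and let $S_B$ be the number of sources with type in $B$ that the local exploration finds. By monotonicity and Lemma \ref{lem:floor},
\[
\E[S_B]=\E\int_0^{L_t}\big(\theta q(B)+c\pi_{t-D_\tau}(B)\big)\,d\tau\leq\frac{\theta q(B)}c+\pi_t(B).
\]
The output is always the type of a source that was found, so $S_B\geq\mathbf 1_{\{\xi^t(v)\in B\}}$. On the event $H\cap\{X\in B,\ u<\ell(X)\}$, we have $S_B=1+\mathbf 1_{\{\xi^t(v)\in B\}}$. Therefore
\[
\E[S_B]\geq\pi_t(B)+\frac{\Prob(H)}s\int_B\ell\,d\pi_{t-1}.
\]
Compare the two bounds, use \eqref{eq:H}, and let $t\to\infty$. This gives the claim on $I\setminus I_0$. On the remaining set, $\pi_\infty(I_0)=0$ because $q(I_0)=0$.

$(ii)$ Let $t'\geq t+1$, and let $X'$ be the type of the immigrant on $\sigma$ for the horizon $t'$. We have $X\in\{X',\star\}$. On $H\cap\{\ell(X)\leq u<\ell(X')\}$, necessarily $X=\star$. The exploration with horizon $t$ then stops at this immigrant while the other one goes on, so that $L_{t'}\geq L_t+1/3$. Since $L_{t'}\geq L_t$ always holds,
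\[
\frac1c-R_t\geq R_{t'}-R_t\geq\frac{\Prob(H)}{3s}\big(\pi_{t'-1}(\ell)-\pi_t(\ell)\big).
\]
Let $t'\to\infty$.
\end{proof}

In general $\alpha_T$ is only an upper bound for $\alpha_\infty$. With a reservoir it is also an approximation, with an error that does not depend on $G$, $\mu$ or $N$.

\begin{proposition}\label{prop:rate}
In every model $(\mu,c)$ with $c>0$, for all $T\geq1$,
\[
\alpha_T-\alpha_\infty\leq Cc^{-2}\,\psi(T^{-1/4}).
\]
\end{proposition}

\begin{proof}
On $I$, the measure $\pi_\infty-\pi_T$ is non-negative and has mass $\alpha_T-\alpha_\infty$. Splitting it according to whether $\ell\leq z$, and using Lemmas \ref{lem:floor} and \ref{lem:two},
\[
\alpha_T-\alpha_\infty\leq\pi_\infty(I_z)+\frac{\pi_\infty(\ell)-\pi_T(\ell)}z\leq\frac{C\omega(z)}{c^3}+\frac C{c^4\alpha_T^2\,z\sqrt T}.
\]
Take $z=T^{-1/4}$ and multiply by $\alpha_T^2$. Since $\alpha_T-\alpha_\infty\leq\alpha_T\leq1$ and $c\leq m$, we get $(\alpha_T-\alpha_\infty)^3\leq Cc^{-6}(\omega(z)+z)$.
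\end{proof}

\subsection{Removing the reservoir and proof of Theorem \ref{thm:lower}}

We replace the reservoir by long jumps, half of it at a time. The iteration of island approximations is in the spirit of the hierarchical mean-field limit of \cite{DG99}. Proposition \ref{prop:rate} allows us to carry it out in equilibrium and for a fixed kernel.

\begin{lemma}\label{lem:length}
In the model $(\mu,c)$ with $c>0$, let $\mathcal L_T$ be the mean total length of the descents of the full exploration, through all worlds, with horizon $T$. Then $\mathcal L_T\leq CT/c$ for $T\geq1$.
\end{lemma}

\begin{proof}
The quantity $\mathcal L_T$ is finite and non-decreasing in $T$, and $\mathcal L_0=0$. The full exploration is the local one, with the full exploration of an independent world inserted at each immigration found. If $\Lambda(dr)$ is the mean length spent by the local exploration at depths $dr$, then
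\[
\mathcal L_T=R_T+c\int\mathcal L_{T-r}\,\Lambda(dr).
\]
The measure $c\Lambda$ has mass $cR_T\leq1$. Choose $r_0>0$ with $mr_0e^{sr_0}=1/2$, so that $c\Lambda([0,r_0])\leq1/2$. Then
\[
\mathcal L_T\leq\frac1c+\frac12\mathcal L_T+\frac12\mathcal L_{(T-r_0)^+},
\]
and by iteration $\mathcal L_T\leq2\lceil T/r_0\rceil/c$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $0<c'\leq c$, $\nu\in\mathcal P(G)$ and $T\geq1$. Consider the models $(\mu,c)$ and $(\mu+c'\nu,c-c')$.
\begin{itemize}
\item[$(i)$] Their values of $\alpha_T$ differ by at most $CTc^{-1}\|\nu\|_\infty^{1/2}$.
\item[$(ii)$] Their ancestral graphs down to depth $T$ can be coupled so that they agree, apart from the names of the sites, except with probability $(1+mTe^{sT})\|\nu\|_\infty^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Run the full exploration in the model $(\mu,c)$. Let $Z$ be the number of colonies it visits, counted over all worlds. The tip changes colony only by migration or immigration, at total rate at most $m$. Thus $\E[Z]\leq1+m\mathcal L_T$.

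Now mark each immigration event independently with probability $c'/c$. For a marked event in the colony $h$, draw independently $g$ from $\nu$ and $j$ uniformly in $\{1,\dots,N\}$. Translate and relabel the new world so that it is entered at the site $(h+g,j)$, and identify it with its parent world. The marked events become copy events with rates $c'\nu(g)/N$. By Lemma \ref{lem:explo}, as long as no two visited colonies are identified, the image of the exploration has the transitions of the exploration of the second model. So the two explorations can be coupled to have the same result unless such an identification occurs.

Condition on the exploration and on the marking, and consider two visited colonies in distinct worlds that are identified. Take a marked event that separates them in the tree of worlds. The difference of their positions is $\pm g$ plus a term independent of $g$, where $g$ is the displacement of that event. It vanishes with probability at most $\|\nu\|_\infty$. An identification therefore has probability at most
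\[
\E\big[\min(1,Z^2\|\nu\|_\infty)\big]\leq\E[Z]\,\|\nu\|_\infty^{1/2},
\]
and Lemma \ref{lem:length} gives $(i)$. The same argument for the whole ancestral graph, for which $\E[Z]\leq1+mTe^{sT}$, gives $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\kappa$ be $(\delta_k)$-spread, with all $\delta_k\leq1$. For $k\geq0$, call \emph{model $k$} the model $(\mu_k,c_k)$ with
\[
\mu_k=m\sum_{j=1}^k2^{-j}\kappa_j,\qquad c_k=m2^{-k},
\]
and write $\alpha^{(k)}_T$ for its mass at $\star$. For $k\geq1$, put $z_k=\delta_k^{1/10}$ and $T=z_k^{-4}$. By Proposition \ref{prop:rate} and Lemma \ref{lem:glue}$(i)$,
\[
\alpha^{(k)}_\infty\geq\alpha^{(k)}_T-C4^k\psi(z_k)\geq\alpha^{(k-1)}_T-C2^kz_k-C4^k\psi(z_k)\geq\alpha^{(k-1)}_\infty-C4^k\psi(z_k).
\]
The stepping stone model and model $k$ differ only by events of rate $c_k$ on the ancestral graph. For fixed $t$ we thus have $|\alpha_t-\alpha_t^{(k)}|\leq c_kte^{st}$, and so $\alpha_t\geq\limsup_k\alpha^{(k)}_\infty$. Letting $t\to\infty$,
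\begin{equation}\label{eq:sum}
\alpha\geq\alpha^{(0)}_\infty-C\sum_{k\geq1}4^k\psi(\delta_k^{1/10}).
\end{equation}
Choose $(\delta_k)$ so that the last term is at most $\varepsilon/2$. If $\int\ell^{-1-\beta}dq<\infty$, then $\omega(z)=O(z^\beta)$, and $\delta_k=M^{-k}$ works for large $M$.

It remains to bound $\alpha_\infty^{(0)}$. Lemma \ref{lem:two}$(i)$ with $c=m$ gives $\alpha^{(0)}_\infty=1-\pi_\infty(I)\geq1-CK$, which proves $(i)$.

For $(ii)$, use Proposition \ref{prop:rate} to fix $T$, independent of $\theta$, $\gamma$ and $N$, with $\alpha^{(0)}_T-\alpha^{(0)}_\infty\leq\varepsilon/4$. Let $F$ be the event that the full exploration of model $0$ with horizon $T$ meets a settled point. By \eqref{eq:harm}, the process $W(D_\tau)$ stopped at the first such meeting, before the ensuing ascent, is a martingale. Hence $1\leq W(T)(\alpha_T^{(0)}+\Prob(F))$, and
\[
\alpha^{(0)}_T\geq1/W(T)-\Prob(F)\geq1-K-\Prob(F).
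\]
On $F$, two lines of the ancestral graph merge, at a copy event or because a test points to an occupied site. With $n$ lines this happens at rate at most $n^2(\gamma+s/(N-1))$. The second moment of the Yule process gives $\Prob(F)\leq2Te^{2sT}(\gamma+s/(N-1))$. This is at most $\varepsilon/4$ when $\gamma+1/N$ is small enough, and \eqref{eq:sum} gives $(ii)$.
\end{proof}

\subsection{Truncation and proof of Theorem \ref{thm:conv}}

For $z\in(0,s)$, the \emph{truncated model} uses the load $\ell_z=\max(\ell,z)$ on $I\cup\{\star\}$, with the same Poisson events. We mark its quantities with a tilde. If the tests with $u<z$ are regarded as copy events, it is a model of the same kind with load $\ell_z-z$. Two facts follow.
\begin{itemize}
\item With $h=\theta q(I_z)>0$, equation \eqref{eq:W} gives $\tilde W(t)\geq1+h\int_0^t\tilde W$. Theorem \ref{thm:upper} then gives $\tilde\alpha_t\leq e^{-ht}$.
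\item With a reservoir, $c\tilde R_t\leq1$. Indeed, the proof of this part of Lemma \ref{lem:floor} did not use $K<1$.
\end{itemize}

\begin{lemma}\label{lem:trunc}
Let $\eta$ and $\tilde\eta$ have the same initial state. At all sites and times, either $\eta=\tilde\eta$ or $\ell(\eta)\leq z$. In particular $\ell(\eta)\leq\ell_z(\tilde\eta)$.
\end{lemma}

\begin{proof}
Only a test $(w,u)$ at a site $v$ needs checking. If $\ell(\eta(v))>z$, the two types and the two loads agree, and so do the outcomes. Suppose that $\ell(\eta(v))\leq z$. If $\eta(v)$ passes the test, this inequality persists. If it fails, then $u<z$, so $\tilde\eta(v)$ fails too and both processes copy $w$.
\end{proof}

\begin{lemma}\label{lem:squeeze}
For fixed $c>0$, the difference $\Gamma_z=\tilde\pi_\infty(\ell_z)-\pi_\infty(\ell)$ in the model $(\mu,c)$ tends to $0$ as $z\downarrow0$, uniformly in $G$, $\mu$, $N$ and $\gamma\leq\bar\gamma$.
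\end{lemma}

\begin{proof}
Put $e(z)=z+\theta q(I_z)+(m+s)\pi_\infty(I_z)$. By Lemma \ref{lem:two}$(i)$, it tends to $0$ uniformly. Lemma \ref{lem:trunc} gives
\begin{equation}\label{eq:diff}
0\leq\tilde\pi_t(\ell_z)-\pi_t(\ell)\leq\E\big[\ell_z(\tilde\xi^t(v))-z;\ \xi^t(v)=\star\big]+e(z).
\end{equation}
Fix $\varepsilon>0$. If $\alpha_\infty\leq\varepsilon$, this yields $\Gamma_z\leq s\varepsilon+e(z)$.

Suppose that $\alpha_\infty>\varepsilon$, and let $t>S\geq1$. Let $F$ be the event that $L_t>S$, or that the part of the ancestral graph in the first world, down to depth $S$, contains a test with $u<z$ or a source whose untruncated type is in $I_z$. Outside $F$, Lemma \ref{lem:trunc} shows that the truncated local exploration repeats the original one until the latter ends, so $\tilde L_t\geq L_t$. By \eqref{eq:tail},
\[
\E[(L_t-\tilde L_t)^+]\leq\E[L_t;F]\leq\Big(S+\frac1{c\varepsilon}\Big)e^{-c\varepsilon S}+S^2e^{sS}e(z)=:e'(S,z).
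\]
Since $c\tilde R_t\leq1$, it follows that
\[
\E[(\tilde L_t-L_t)^+]\leq1/c-R_t+e'(S,z).
\]
Let $\tilde X$ be the truncated type of the immigrant on $\sigma$. On $H\cap\{X=\star,\ z\leq u<\ell_z(\tilde X)\}$ we have $\tilde L_t\geq L_t+1/3$. Given $H$ and the depth $r$ of this immigrant, this event has probability $s^{-1}$ times the expectation in \eqref{eq:diff} at time $t-r$. Let $t\to\infty$. By Lemma \ref{lem:floor}, $R_t\to1/c$, and we obtain
\[
\Gamma_z\leq e(z)+\frac{3s}{\Prob(H)}\,e'(S,z).
\]
By \eqref{eq:H}, both bounds on $\Gamma_z$ are uniformly small if we choose first $\varepsilon$ small, then $S$ large, and then $z$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
In the stepping stone model, put
\[
\Delta_t=\sup_{\eta_0}\E\big[\ell(\eta_t(v))-\ell(\eta^\star_t(v))\big].
\]
The integrand is non-negative by Proposition \ref{prop:order}. The function $\Delta_t$ is non-increasing: $\sup_{\eta_0}\E[\ell(\eta_t(v))]$ is non-increasing by the Markov property, and $\E[\ell(\eta_t^\star(v))]$ is non-decreasing by \eqref{eq:mono}. We show that it tends to $0$.

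Fix $k\geq1$, and consider all the models with reservoir rate $c_k=m2^{-k}$. By Lemma \ref{lem:squeeze}, there is $z$ such that $\Gamma_z\leq1/k$ in all of them.By Proposition \ref{prop:rate}, there is then $T=T_k\geq1$ such that $se^{-hT}\leq1/k$, and $s(\alpha_T-\alpha_\infty)\leq1/k$ in all of them. Neither choice depends on $\kappa$. Since $\tilde\pi_T(\ell_z)\leq\tilde\pi_\infty(\ell_z)$, in model $k$ we have
\begin{equation}\label{eq:close}
\E\big[\ell_z(\tilde\xi^T(v))-\ell(\xi^T(v))\big]\leq\Gamma_z+s(\alpha_T-\alpha_\infty)\leq2/k.
\end{equation}

Choose the $\delta_j$ so that $s(1+mT_ke^{sT_k})\delta_j^{1/2}\leq1/k$ whenever $j>k$. This imposes finitely many conditions on each $\delta_j$. The integrand in \eqref{eq:close} is a function of the ancestral graph with values in $[0,s]$. Apply Lemma \ref{lem:glue}$(ii)$ with $c'=c=c_k$ and $\nu=\sum_{j>k}2^{k-j}\kappa_j$. It shows that the left side of \eqref{eq:close} is at most $3/k$ in the stepping stone model. In that model, for any initial state, Lemma \ref{lem:trunc} and the bound $\tilde\alpha_T\leq e^{-hT}$ give
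\[
\E[\ell(\eta_T(v))]\leq\E[\ell_z(\tilde\eta_T(v))]\leq\E[\ell_z(\tilde\xi^T(v))]+se^{-hT}.
\]
Hence $\Delta_t\leq4/k$ for $t\geq T_k$, uniformly in $N$.

Thus $\ell(\eta_t(v))-\ell(\eta_t^\star(v))\to0$ in $L^1$, which proves the convergence of the fitnesses. Suppose that $I_0=\{x\}$. By compactness, a type of small load is close to $x$. So $\eta_t(v)$ equals $\eta^\star_t(v)$ when the latter is in $I$, and is close to $x$ otherwise, except on an event of vanishing probability. The process therefore converges to $\Pi_x$. The other cases of the last assertion are in Proposition \ref{prop:order}.
\end{proof}

\section{Some additional results}\label{sec:add}

\subsection{Mutation that depends on the parent}

Suppose that, in addition to the previous transitions, the type at each site evolves as a Feller jump process $Y$ on $I$ with bounded rates.

\begin{proposition}
Theorem \ref{thm:upper} remains true if $W$ is defined by \eqref{eq:W} with
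\[
\phi(r)=\E\Big[\exp\Big(-\int_0^r\ell(Y_{r'})\,dr'\Big)\Big],\quad Y_0\sim q,\qquad\text{and}\qquad K=\theta\int_0^\infty\phi(r)\,dr .
\]
\end{proposition}

\begin{proof}
Represent the new jumps by Poisson events marked with random maps of $I$, extended so as to fix $\star$. They preserve the relation $\preceq$. Read them during the ascents, together with the tests. The type carried by an ascent then evolves as $Y$, and fails a test at rate $\ell(Y)$. An ascent started by a parent-independent mutation therefore has a length with tail $\phi$. Lemma \ref{lem:W} applies to this $\phi$, and the rest of the proof is unchanged.
\end{proof}

\subsection{Selection on fertility}

Suppose that $v$ copies $w$ at rate $a(v,w)+s\chi(\eta(w))\,b(v,w)$, as in the multitype biased voter model. Mutation is as in Section 1.

\begin{proposition}
If $K\geq1$, this model is ergodic for every geography.
\end{proposition}

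\begin{proof}
At a test $(w,u)$, the site $v$ now copies $w$ unless $u<\ell(\eta(w))$. This preserves $\preceq$, so Proposition \ref{prop:order} holds. During a descent, let the tip follow every test to $w$ without reading its label $u$. During an ascent, read these labels. At the first failure, put the tip back at the site of that test and descend again.

The number of unread labels on the stem increases by $1$ at rate $s$. At rate $\theta q(dx)$, it decreases by an independent geometric variable with mean $s/\ell(x)$. Meetings only cause further decreases, and the exploration ends when this number would become negative. It is thus dominated by a non-constant random walk with drift $s(1-K)\leq0$, which almost surely takes a negative value. The exploration with infinite horizon therefore ends at a finite length, and $\alpha_t(v)\to0$.
\end{proof}

\subsection{Migration of finite range}

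Heuristically, a family of small load $\ell$, surrounded by fittest types on $\Z^d$, should occupy a mean space-time volume of order
\[
f_1(\ell)=\ell^{-2},\qquad f_2(\ell)=\ell^{-1}\log(2s/\ell),\qquad f_d(\ell)=\ell^{-1}\quad(d\geq3).
\]
This leads to the following statement, which we have not proved.

\begin{conjecture}\label{conj}
Let $\kappa$ be symmetric, irreducible and of finite range on $\Z^d$, and let $\gamma>0$. Then $\alpha>0$ for all small $\theta$ if and only if $\int f_d(\ell)\,dq<\infty$.
\end{conjecture}

For $d\geq3$, the necessity of the condition follows from Theorem \ref{thm:upper}.

\appendix
\section{Appendix}

\begin{lemma}\label{lem:W}
Let $\zeta$ be a random variable in $(0,\infty]$ whose tail $\phi(r)=\Prob(\zeta>r)$ is of class $C^1$. Let $K=\theta\int_0^\infty\phi$, and let $W$ solve the renewal equation in \eqref{eq:W}. Then $W$ is non-decreasing, $1/W(t)\to(1-K)^+$, and \eqref{eq:harm} holds. If $K>1$ and $\lambda>0$ solves $\theta\int_0^\infty e^{-\lambda r}\phi(r)\,dr=1$, then $W(t)\geq e^{\lambda t}$.
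\end{lemma}

\begin{proof}
We have $W(t)=1+\sum_{n\geq1}\int_0^t(\theta\phi)^{*n}$, which increases to $\sum_{n\geq0}K^n$. Differentiating the identity $W(t)=1+\theta\int_0^tW(r)\phi(t-r)\,dr$ gives \eqref{eq:harm}. As $\phi$ is non-increasing,
\[
e^{\lambda t}=\theta\int_0^\infty e^{\lambda(t-r)}\phi(r)\,dr\leq1+\theta\int_0^te^{\lambda(t-r)}\phi(r)\,dr .
\]
Iterating this inequality gives $e^{\lambda t}\leq W(t)$.
\end{proof}

We end with the case $N=\infty$. The interacting Fleming--Viot processes form a Feller process $(X_t(g))_{g\in G}$ on the compact space $\mathcal P(I)^G$. The \emph{sample law} for the colonies $g_1,\dots,g_n$ is $\E[X_t(g_1)\otimes\dots\otimes X_t(g_n)]$. Sample laws determine the law of $X_t$, and they determine weak convergence.

We use the standard duality with the ancestral selection graph \cite{KN,DG99,DG14}. A sample law is obtained by running the rules of Section 2.1 on a graph whose lines migrate at the rates $m\kappa$, branch within their colony at rate $s$, mutate at rate $\theta$, and merge at rate $\gamma$ for each pair in the same colony. The lines at depth $t$ receive independent types, with law $X_0(g)$ in the colony $g$. For finite $N$, the ancestral graph of $n$ distinct sites, projected on $G$, has the same rates up to additional mergers at rate $O(k^2/N)$ when there are $k$ lines. So each sample law is the limit in total variation of the law of $n$ individuals in the model \eqref{eq:ss}, started from independent types with laws $X_0(g)$.

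Our estimates are uniform in $N$ and can be stated at fixed times, so they pass to the limit.
\begin{itemize}
\item The quantity $\alpha_t$ converges as $N\to\infty$. The limit is non-increasing in $t$, is at most $1/W(t)$, and satisfies the lower bounds of Theorem \ref{thm:lower} for every $t$.
\item Sample laws of size $n$ from two initial states differ by at most $n\alpha_t$. A stationary law exists by compactness. This gives Proposition \ref{prop:order}$(i)$ and the rest of Theorem \ref{thm:upper}.
\item From the constant state $\delta_x$ with $x\in I_0$, sample laws at times $t<t'$ differ by at most $n(\alpha_t-\alpha_{t'})$. They converge in total variation, and the limit $\Pi_x$ is stationary by the Feller property. This gives Proposition \ref{prop:order}$(ii)$.
\item The coupling of Proposition \ref{prop:order} holds for samples, on the limiting graph. The bound $\Delta_t\leq4/k$ for $t\geq T_k$ then gives Theorem \ref{thm:conv}.
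\end{itemize}

\end{document}
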